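\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\pS}{p_{\rm S}(\sigma)}
\newcommand{\pJL}{p_{\rm JL}(\sigma)}

\begin{document}

\title[Type I blow-up for the H\'enon parabolic equation]
{A short proof of Type I blow-up for the H\'enon parabolic equation
below the Joseph--Lundgren exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hisa and Seki proved that nonnegative radial solutions of
$\partial_t u=\Delta u+|x|^\sigma u^p$ in a ball, with zero boundary values,
can blow up only at the Type I rate when $p$ lies between the Sobolev and the
Joseph--Lundgren exponents. We give a short proof which uses only standard
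parabolic and ODE theory and the zero number theorem. It needs no self-similar
solutions, and it does not distinguish whether the origin is a blow-up point.
The same argument covers subcritical exponents and shows that global solutions
are bounded. The existence of a solution blowing up only at the origin, with its
exact rate, follows quickly.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and earlier work}
We study nonnegative classical solutions of
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+|x|^\sigma u^p,\quad & x\in B_R,\ t\in(0,T),\\[2pt]
u=0, & x\in\partial B_R,\ t\in(0,T),\\[2pt]
u(x,0)=u_0(x), & x\in B_R.
\end{array}\right.
\end{equation}
Throughout, $B_R=\{x\in\R^N;\ |x|<R\}$, $N\ge3$, $p>1$, $\sigma>0$, and
$u_0\in C(\overline{B_R})$ is nonnegative, radial, and zero on $\partial B_R$.
The solution is then radial, and we also write it as $u(r,t)$ with $r=|x|$.
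Let $T\in(0,\infty]$ be its maximal existence time, and put
\[
M(t):=\|u(\cdot,t)\|_{L^\infty(B_R)},\qquad \alpha:=\frac{2+\sigma}{p-1}.
\]
The equation is invariant under $u\mapsto\lambda^\alpha u(\lambda x,\lambda^2t)$.
If $T<\infty$, then $M(t)\to\infty$ as $t\nearrow T$, and the blow-up is said to
be of Type I if $(T-t)^{\alpha/2}M(t)$ stays bounded. A point $x$ is a blow-up
point if $u$ is unbounded in every neighborhood of $(x,T)$. The Sobolev and the
Joseph--Lundgren exponents are $\pS:=(N+2+2\sigma)/(N-2)$ and
\[
\pJL:=\begin{cases}
\infty & \text{if } N\le10+4\sigma,\\[2pt]
1+\dfrac{2(2+\sigma)}{N-4-\sigma-\sqrt{(2+\sigma)(2N-2+\sigma)}}
& \text{if } N>10+4\sigma.
\end{cases}
\]

For $\sigma=0$, the Type I estimate for radial solutions between these two
exponents is due to Matano and Merle \cite{MM04}. Chen, Fila, and Guo
\cite{CFG08} gave another argument for solutions whose maximum is at the origin;
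see also \cite{FK25,QS19}. For $\sigma>0$, Phan \cite{Ph17} treated $p<\pS$, and
Mukai and Seki \cite{MS21} constructed faster blow-up for $p>\pJL$. Whether the
zero of the weight can be a blow-up point was studied in
\cite{FT00,GLS10,GS11,GS18}. The range $\pS<p<\pJL$ was settled by Hisa and Seki
\cite{HS25}, and our purpose is to simplify their proof.

\subsection{Main results}
The main theorem is \cite[Theorem~1.5]{HS25}.

\begin{theorem}\label{thm:main}
Let $1+\sigma/N<p<\pS$ or $\pS<p<\pJL$. For every solution of \eqref{eq:P} with
$T<\infty$ there are $c,C>0$ such that, for $0<t<T$,
\begin{gather}
\|u(\cdot,t)\|_{L^\infty(B_R)}\le C(T-t)^{-\frac{2+\sigma}{2(p-1)}},
\label{eq:D1}\\
c(T-t)^{-\frac1{p-1}}\le
\bigl\||\cdot|^{\frac{\sigma}{p-1}}u(\cdot,t)\bigr\|_{L^\infty(B_R)}
\le C(T-t)^{-\frac1{p-1}}.\label{eq:D2}
\end{gather}
\end{theorem}

As in \cite{HS25}, radial symmetry of the data is part of problem \eqref{eq:P},
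in both ranges of $p$. We also recover the other three theorems stated in the
introduction of \cite{HS25}. The next statement combines Theorems 1.2 and 1.4 of
that paper.

\begin{theorem}\label{thm:origin}
Let $\pS<p<\pJL$, and let $g\in C(\overline{B_R})\cap H_0^1(B_R)$ be
nonnegative, radial, and not identically zero. Let $\mu^*$ be the supremum of
those $\mu>0$ for which the solution with $u_0=\mu g$ is global and tends to
zero uniformly. Then $0<\mu^*<\infty$, the solution $u^*$ with $u_0=\mu^*g$ has
$T<\infty$, its only blow-up point is the origin, and there are $c,C>0$ with
\[
c(T-t)^{-\alpha/2}\le\|u^*(\cdot,t)\|_{L^\infty(B_R)}\le C(T-t)^{-\alpha/2}
\quad\text{for } 0<t<T.
\]
\end{theorem}

The last one, \cite[Theorem~1.3]{HS25}, is independent of the rest of this paper.

\begin{theorem}\label{thm:nondeg}
Let $p>1$ and $T<\infty$. If $(T-t)\sup_{|x|\le r_0}|x|^\sigma u(x,t)^{p-1}\to0$
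as $t\nearrow T$ for some $r_0\in(0,R)$, then the origin is not a blow-up point.
\end{theorem}

As in \cite{MM04,CFG08,HS25}, we prove \eqref{eq:D1} by showing that its failure
produces a regular steady state, which crosses the singular one too often. The
difference lies in how this steady state is found. In \cite{HS25} one rescales at
times when $u_t(0,t)$ is relatively small, and compactness at those times has to
be proved. This takes three lemmas relating $u(0,t)$, $M(t)$, and the maximum
point, the self-similar solutions of \cite{FT00}, and a heat kernel estimate.
Blow-up away from the origin is referred to \cite{GLS10}.

We instead choose the times so that compactness is automatic, and we do not ask
the limit to be stationary. It is a bounded solution defined for all times, and
its value at the origin is monotone. Translating it in time to infinity makes
that value constant, and a radial solution which is constant at the origin is
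stationary. The monotonicity matters: for $\sigma=0$ there are positive solutions
tending to zero in both time directions \cite{FY11}.

The individual tools are known. The eventual monotonicity of $u(0,t)$ is used in
\cite{CFG08,HS25}. Selecting points by a weighted maximum is a standard form of
the doubling argument of \cite{PQS07}. For $\sigma=0$, Pol\'a\v cik and Quittner
\cite{PQ21} studied blow-up profiles through solutions defined for all times, and
Quittner and Souplet \cite{QS25} passed from convergence at the origin to
convergence to a steady state. Our contribution is the way these tools are
combined.

Section~2 proves an estimate away from the origin and the facts we need about
steady states. Section~3 contains the proof of Theorem~\ref{thm:main}, and
Section~4 those of Theorems \ref{thm:origin} and \ref{thm:nondeg}.

\section{Preliminaries}

We freely use the following standard facts (see \cite{QS19}): the comparison and
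strong maximum principles, continuous dependence on the data, and parabolic $L^q$
and Schauder estimates. By these estimates, uniformly bounded sequences of
solutions are precompact in $C^{2,1}_{\rm loc}$, up to a boundary on which they
vanish, and the time derivative of a solution is a classical solution of the
linearized equation.

\subsection{An estimate away from the origin}
The following Liouville theorem is known \cite{PQ06,PQS07}. We include a short
proof. It uses rescaled test functions as in \cite{MP01}, and Quittner's idea
\cite{Q16} of combining an integral bound with the energy to force $v_t=0$.
Energy bounds on large cylinders serve the same end in \cite{GWY26}.

\begin{lemma}\label{lem:1d}
Let $p>1$, and let $I=\R$ or $I=(0,\infty)$. Let $v\ge0$ be a bounded classical
solution of $v_t=v_{xx}+v^p$ in $\overline I\times\R$, with $v(0,\cdot)=0$ if
$I=(0,\infty)$. Then $v\equiv0$.
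\end{lemma}

\begin{proof}
Put $h(x)=1$ if $I=\R$, and $h(x)=x$ otherwise. Since $v$ and $v_x$ are bounded,
$v\le Ch$. Let $q=p/(p-1)$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$
and $\chi=1$ on $[-1,1]$, and set $\phi=[\chi(x/L)\chi(t/L^2)]^{2q}$ for
$L\ge1$. As $2q-2=2q/p$ and $\phi_x=0$ for $|x|\le L$, we have
\[
|\phi_t|+|\phi_{xx}|\le CL^{-2},\qquad \phi_x^2\le CL^{-2}\phi,\qquad
|(h\phi)_t+(h\phi)_{xx}|\le CL^{-2}h\phi^{1/p}.
\]
We multiply the equation in turn by $h\phi$, $v\phi$, and $v_t\phi^2$, and
integrate over $I\times\R$. No boundary terms occur, because $h=v=v_t=0$ on
$\partial I$.

The integral of $h$ over the support of $\phi$ is at most $CL^4$. So the first
multiplier and H\"older's inequality give
\[
\iint v^ph\phi\le CL^{-2}\iint vh\phi^{1/p}
\le CL^{-2+4/q}\Bigl(\iint v^ph\phi\Bigr)^{1/p}.
\]
Hence $\iint v^{p+1}\phi\le C\iint v^ph\phi\le CL^{4-2q}=o(L^2)$ as
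$L\to\infty$. The second multiplier gives
\[
\iint v_x^2\phi=\iint v^{p+1}\phi+\frac12\iint v^2(\phi_t+\phi_{xx})
=o(L^2)+O(L).
\]
The third gives
\[
\iint v_t^2\phi^2=\iint\Bigl(v_x^2-\frac{2v^{p+1}}{p+1}\Bigr)\phi\phi_t
-2\iint v_xv_t\phi\phi_x .
\]
By Young's inequality,
$\iint v_t^2\phi^2\le CL^{-2}\iint(v_x^2+v^{p+1})\phi\to0$. Thus $v_t\equiv0$
and $v''=-v^p$. Being concave and nonnegative on $I$, the function $v$ is
nondecreasing. If $v(x_0)>0$, then $v''\le-v(x_0)^p$ on $(x_0,\infty)$, which is
incompatible with $v\ge0$.
\end{proof}

For $r<R/2$ the next estimate is due to Phan \cite{Ph13}. The rescaling method of
\cite{PQS07} gives it up to the boundary.

\begin{proposition}\label{prop:univ}
Let $p>1$. There is $C=C(N,p,\sigma,R)$ such that every solution of \eqref{eq:P}
satisfies
\begin{equation}\label{eq:univ}
r^\sigma u(r,t)^{p-1}\le C\Bigl(\frac1{r^2}+\frac1t+\frac1{T-t}\Bigr)
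\quad\text{for } 0<r\le R,\ 0<t<T,
\end{equation}
where the last term is zero if $T=\infty$.
\end{proposition}

\begin{proof}
For $0<S<T$ let $d(r,t)=\min\{r^2,t,S-t\}$. It suffices to bound the maximum of
$d\,r^\sigma u^{p-1}$ on $[0,R]\times[0,S]$ independently of $u$ and $S$.
Suppose that for some $u_j$ and $S_j$ these maxima $K_j$ tend to infinity. Let
them be attained at $(r_j,t_j)$, and let $d_j$ and $m_j$ be the values of the
weight and of $u_j$ there. Put
\[
\lambda_j:=(r_j^\sigma m_j^{p-1})^{-1/2}=(d_j/K_j)^{1/2},\qquad
\varepsilon_j:=\frac{\lambda_j}{r_j}\le K_j^{-1/2},\qquad
y_j:=\frac{R-r_j}{\lambda_j}.
\]
If $|r-r_j|\le\sqrt{d_j}/2$, $r\le R$, and $|t-t_j|\le d_j/2$, then $r\ge r_j/2$
and the weight is at least $d_j/4$. By maximality, $u_j(r,t)\le2^\alpha m_j$
there. Hence
\[
v_j(y,s):=m_j^{-1}u_j(r_j-\lambda_jy,\,t_j+\lambda_j^2s)\le 2^\alpha
\quad\text{for } |y|\le\tfrac12\sqrt{K_j},\ y\ge-y_j,\ |s|\le\tfrac12K_j.
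\]
Moreover $v_j(0,0)=1$, $v_j(-y_j,\cdot)=0$, and
\[
\partial_sv_j=\partial_y^2v_j
-\frac{(N-1)\varepsilon_j}{1-\varepsilon_jy}\,\partial_yv_j
+(1-\varepsilon_jy)^\sigma v_j^p .
\]
We pass to a subsequence. If $y_j\to\infty$, then $v_j$ converges to a solution
as in Lemma~\ref{lem:1d} with $I=\R$ and $v(0,0)=1$. If $y_j\to y_*<\infty$,
then $v_j(\cdot-y_j,\cdot)$ converges, locally uniformly in
$[0,\infty)\times\R$, to such a solution with $I=(0,\infty)$ and $v(y_*,0)=1$.
Both cases contradict the lemma.
\end{proof}

\subsection{Radial steady states}
Set $a:=N-2-2\alpha$ and $b:=\alpha(N-2-\alpha)$. The number $a$ has the sign of
$p-\pS$. If $a>0$, then $b>0$, and
\[
U_\infty(r):=b^{1/(p-1)}r^{-\alpha}
\]
is a singular steady state which is invariant under the scaling. The following
facts are classical \cite{JL73,W93}; we recall the phase plane proof.

\begin{lemma}\label{lem:ode}
Consider nonnegative radial $C^2$ solutions of $-\Delta U=|x|^\sigma U^p$ with
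$U(0)>0$.
\begin{itemize}
\item[(i)] If $p>\pS$, no such solution in $\overline{B_R}$ vanishes on
$\partial B_R$.
\item[(ii)] If $p<\pS$, there is no such solution in $\R^N$.
\item[(iii)] If $\pS<p<\pJL$ and $U$ is such a solution in $\R^N$, then
$U-U_\infty$ changes sign infinitely often.
\end{itemize}
\end{lemma}

\begin{proof}
The function $W(\tau)=r^\alpha U(r)$, $\tau=\log r$, solves
$W''+aW'-bW+W^p=0$, and $W,W'\to0$ as $\tau\to-\infty$. Therefore
\begin{equation}\label{eq:H}
\frac12W'(\tau)^2-\frac b2W(\tau)^2+\frac{W(\tau)^{p+1}}{p+1}
=-a\int_{-\infty}^\tau (W')^2,
\end{equation}
and the integral is positive. At a zero of $W$ the left side is nonnegative.
This proves (i).

Now let $U$ be defined in $\R^N$, and let $a\ne0$. Then $U$ is positive and
decreasing, so
\[
-r^{N-1}U'(r)=\int_0^r\rho^{N-1+\sigma}U^p\,d\rho
\ge\frac{r^{N+\sigma}}{N+\sigma}U(r)^p .
\]
Integration gives $U^{1-p}\ge cr^{2+\sigma}$, that is, $W$ is bounded. Then
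$(W'+aW)'$ is bounded, and by the mean value theorem so is $W'$. By
\eqref{eq:H} and LaSalle's invariance principle, $(W,W')$ tends to an equilibrium
$(\ell,0)$ as $\tau\to\infty$. Here $\ell^p=b\ell$, and \eqref{eq:H} becomes
\[
\Bigl(\frac12-\frac1{p+1}\Bigr)\ell^{p+1}=a\int_{\R}(W')^2 .
\]
Thus $a>0$, which proves (ii), and $\ell=b^{1/(p-1)}$.

Finally, $Y=e^{a\tau/2}(W-\ell)\not\equiv0$ solves an equation $Y''+Q(\tau)Y=0$
with
\[
4\lim_{\tau\to\infty}Q(\tau)=4(p-1)b-a^2
=(2+\sigma)(2N-2+\sigma)-(a-2-\sigma)^2 .
\]
For $a>0$ this number is positive exactly when
$2\alpha>N-4-\sigma-\sqrt{(2+\sigma)(2N-2+\sigma)}$, that is, when $p<\pJL$.
Sturm's comparison theorem gives (iii).
\end{proof}

\section{Estimates of blow-up rate}

\subsection{Lower estimate}
The lower bound comes from a supersolution of a familiar form, a function of time
multiplied by a solution of the heat equation (see, e.g., \cite{Me90}).

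\begin{proposition}\label{prop:lower}
If $p>1+\sigma/N$ and $T<\infty$, then the first inequality in \eqref{eq:D2}
holds.
\end{proposition}

\begin{proof}
Let $\gamma=\sigma/(p-1)<N$. Fix $\tau\in(0,T)$ and put
$P=\||\cdot|^\gamma u(\cdot,\tau)\|_{L^\infty(B_R)}$. Let $h$ be the bounded
solution of the heat equation in $\R^N\times(\tau,\infty)$ whose initial value is
$u(\cdot,\tau)$, extended by zero. The Gauss kernel has mass one and is at most
$C|x-y|^{-N}$. Splitting the convolution at $|y|=|x|/2$, we get
\[
h(x,t)\le2^\gamma P|x|^{-\gamma}+CP|x|^{-N}\int_{|y|<|x|/2}|y|^{-\gamma}\,dy
\le C_0P|x|^{-\gamma},
\]
where $C_0=C_0(N,\gamma)$. Hence $z(t)h(x,t)$ is a supersolution if
$z'=(C_0P)^{p-1}z^p$ and $z(\tau)=1$. So $u$ stays bounded as long as $z$ does,
which means that $(p-1)(C_0P)^{p-1}(T-\tau)\ge1$.
\end{proof}

\subsection{Zero numbers}
Let $\Z(f)$ be the number of sign changes of a radial function $f$, regarded as a
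function of $r$. We quote the zero number theorem of Angenent \cite{A88} and of
Chen and Pol\'a\v cik \cite{CP96}; see also \cite[Theorem~52.28]{QS19}.

\begin{proposition}\label{prop:zero}
Let $D$ be a ball or an annulus centered at the origin, and $J$ an open interval.
Let $w\in C^{2,1}(\overline D\times J)$, $w\not\equiv0$, be a radial solution of
$w_t=\Delta w+c(|x|,t)w$, where $c$ is continuous on $\overline D\times J$.
Suppose that $w$ vanishes either everywhere or nowhere on $\partial D\times J$.
Then $\Z(w(\cdot,t))$ is finite and nonincreasing in $t\in J$. If $D$ is a ball
and $w(0,t_*)=0$, then $\Z(w(\cdot,t_1))>\Z(w(\cdot,t_2))$ whenever
$t_1<t_*<t_2$ are in $J$.
\end{proposition}

We need three direct consequences. A solution of
$\partial_tv=\Delta v+|x|^\sigma v^p$ in $\R^N\times\R$ is called \emph{entire}.

\begin{lemma}\label{lem:zero}
Let $u$ be a solution of \eqref{eq:P}, with $T\le\infty$.
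\begin{itemize}
\item[(i)] The function $u(0,\cdot)$ is monotone on some interval $[t_0,T)$ with
$t_0>0$.
\item[(ii)] If $p>\pS$, there is an integer $k$ with
$\Z(u(\cdot,t)-U_\infty)\le k$ for $t\in[t_0,T)$.
\item[(iii)] If $V\ge0$ is a radial entire solution and $V(0,\cdot)$ is constant,
then $V_t\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $w=u_t$ solves $w_t=\Delta w+p|x|^\sigma u^{p-1}w$ and vanishes
on $\partial B_R$. If $w\not\equiv0$, its zero number can drop only finitely often
after any positive time. So $u_t(0,t)\ne0$ on some interval $[t_0,T)$.

(ii) Given $S\in(t_0,T)$, we have $u<U_\infty$ on $(0,\varepsilon]\times[0,S]$
for some $\varepsilon>0$, and also at $r=R$. Proposition~\ref{prop:zero} in the
annulus $\varepsilon<|x|<R$ gives
$\Z(u(\cdot,t)-U_\infty)\le\Z(u(\cdot,t_0)-U_\infty)<\infty$ for $t_0\le t<S$.

(iii) Otherwise $V_t(\rho,t)\ne0$ for some $\rho>0$ and all $t$ in an open
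interval $J$. Since $V_t(0,\cdot)\equiv0$, the finite zero number of $V_t$ in
$B_\rho$ would drop at every time in $J$, which is impossible.
\end{proof}

\subsection{Upper estimates}
The next proposition is the heart of the paper. It treats blow-up solutions and
global solutions together.

\begin{proposition}\label{prop:key}
Let $1<p<\pJL$ and $p\ne\pS$. Every solution of \eqref{eq:P}, with $T\le\infty$,
satisfies
\[
\sup_{0<t<T}\ \min\{1,T-t\}\,M(t)^{2/\alpha}<\infty .
\]
\end{proposition}

\begin{proof}
Suppose that the supremum is infinite.

\smallskip\noindent
\emph{Step 1: a bounded entire solution.}
Take $S_j<T$ with $S_j\nearrow T$, and put $\delta_j(t)=\min\{1,S_j-t\}$. Let
$K_j$ be the maximum of $\delta_jM^{2/\alpha}$ on $[0,S_j]$, attained at $t_j$.
Then $K_j\to\infty$. Hence $M(t_j)\to\infty$, $t_j\to T$, and
\[
\lambda_j:=M(t_j)^{-1/\alpha}\to0,\qquad
K_j\lambda_j^2=\delta_j(t_j)\le T-t_j .
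\]
For $0\le t\le t_j+\delta_j(t_j)/2$ we have $\delta_j(t)\ge\delta_j(t_j)/2$, so
$M(t)\le2^{\alpha/2}M(t_j)$ by maximality. The rescaled solutions therefore
satisfy
\[
v_j(y,s):=\lambda_j^\alpha u(\lambda_jy,\,t_j+\lambda_j^2s)\le2^{\alpha/2}
\quad\text{for } |y|<\frac R{\lambda_j},\ \
-\frac{t_j}{\lambda_j^2}<s<\frac{K_j}2 .
\]
A subsequence converges locally uniformly to a bounded radial entire solution
$v\ge0$.

Choose $\rho_j\ge0$ with $v_j(\rho_j,0)=1$. If $\rho_j>0$, then \eqref{eq:univ}
at $(\lambda_j\rho_j,t_j)$, multiplied by $\lambda_j^2$, gives
\[
\rho_j^\sigma\le C\bigl(\rho_j^{-2}+\lambda_j^2/t_j+1/K_j\bigr).
\]
So $(\rho_j)$ is bounded and $v(\cdot,0)\not\equiv0$. By the strong maximum
principle, $v(0,1)>0$.

\smallskip\noindent
\emph{Step 2: a steady state.}
For each fixed $s$ we have $t_j+\lambda_j^2s\to T$. By Lemma~\ref{lem:zero}(i),
$v(0,\cdot)$ is monotone on $\R$. It thus tends to its supremum $m\in(0,\infty)$
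as $s\to\infty$ or as $s\to-\infty$. Put $s_n=n$ or $s_n=-n$ accordingly. A
subsequence of $v(\cdot,\cdot+s_n)$ converges locally uniformly to a radial
entire solution $V\ge0$ with $V(0,\cdot)\equiv m$. By Lemma~\ref{lem:zero}(iii),
$V$ is a steady state.

\smallskip\noindent
\emph{Step 3: contradiction.}
If $p<\pS$, this contradicts Lemma~\ref{lem:ode}(ii). Let $p>\pS$, and let $k$ be
as in Lemma~\ref{lem:zero}(ii). By Lemma~\ref{lem:ode}(iii), there are $k+2$
positive radii at which $V-U_\infty$ has strictly alternating signs. The same
holds for $v(\cdot,s_n)-U_\infty$ with some fixed large $n$, and then for
$v_j(\cdot,s_n)-U_\infty$ with all large $j$. Since $U_\infty$ is scale invariant,
\[
\Z\bigl(u(\cdot,t_j+\lambda_j^2s_n)-U_\infty\bigr)\ge k+1
\]
for all large $j$. This contradicts Lemma~\ref{lem:zero}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:key} gives \eqref{eq:D1}, and Proposition~\ref{prop:lower}
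gives the lower bound in \eqref{eq:D2}. It remains to show that
$r^\sigma u^{p-1}\le C/(T-t)$. For $t\le T/2$ this is clear. For $t>T/2$ it
follows from \eqref{eq:D1} if $r^2\le T-t$, and from \eqref{eq:univ} if
$r^2\ge T-t$.
\end{proof}

\section{Blow-up at the origin}

\subsection{Threshold solutions}
Threshold solutions go back to \cite{NST84}, and were used for \eqref{eq:P} in
\cite{GS11,HS25}. Proposition~\ref{prop:key} already rules out unbounded global
solutions, so no separate intersection argument is needed here.

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
Let $u_\mu$ be the solution with $u_0=\mu g$. Let $\Lambda$ be the set of $\mu>0$
for which $u_\mu$ is global and tends to zero uniformly. If $\varphi>0$ is the
first Dirichlet eigenfunction of $B_{2R}$, with eigenvalue $\nu$, then
$\varepsilon e^{-\nu t/2}\varphi$ is a supersolution for small $\varepsilon>0$.
So all solutions with small data in $L^\infty$ tend to zero. By continuous
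dependence and comparison, $\Lambda$ is a nonempty open interval $(0,\mu^*)$.
For $\mu\in\Lambda$, estimate \eqref{eq:univ} reads
\begin{equation}\label{eq:glob}
r^\sigma u_\mu(r,t)^{p-1}\le C(r^{-2}+t^{-1}),
\end{equation}
with $C$ independent of $\mu$. Since $u_\mu\ge\mu e^{t\Delta}g$, where
$e^{t\Delta}$ is the Dirichlet heat semigroup, this forces $\mu^*<\infty$.

Suppose that $u^*$ is global. Then it is bounded by Proposition~\ref{prop:key}.
The energy
\[
\int_{B_R}\Bigl(\frac12|\nabla u|^2-\frac{|x|^\sigma u^{p+1}}{p+1}\Bigr)dx
\]
has derivative $-\int_{B_R}u_t^2\,dx$ along solutions. By LaSalle's principle,
$u^*$ approaches the set of nonnegative radial steady states uniformly. This set
is $\{0\}$ by Lemma~\ref{lem:ode}(i) and the strong maximum principle. So
$\mu^*\in\Lambda$, a contradiction. Hence $u^*$ blows up at a time $T<\infty$.

By continuous dependence, \eqref{eq:glob} also holds for $u^*$ on $(0,T)$. Since
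$u^*$ is bounded for $t\le T/2$, we obtain
\[
r^\alpha u^*(r,t)\le C\quad\text{for } 0<r\le R,\ 0<t<T.
\]
Thus the blow-up set, which is nonempty by compactness, is $\{0\}$. Moreover,
\[
r^\sigma(u^*)^p=(r^\alpha u^*)^{\sigma/\alpha}(u^*)^{1+2/\alpha}
\le C_1(u^*)^{1+2/\alpha}.
\]
By comparison, the solution of $z'=C_1z^{1+2/\alpha}$ with
$z(t)=\|u^*(\cdot,t)\|_{L^\infty(B_R)}$ blows up no later than $T$. This is the
lower bound. The upper bound is \eqref{eq:D1}.
\end{proof}

\subsection{Nondegeneracy}
We use a barrier of the type found in \cite{GLS10,GS11}, and improve the bound in
two steps as in \cite[Proposition~2.1]{GS18}.

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Put $\beta=1/(p-1)$ and $\omega_\rho(t)=\sup_{|x|\le\rho}|x|^\sigma u^{p-1}$.
Choose $\tau\in(0,T)$ such that $\omega_{r_0}(t)\le\beta/(2(T-t))$ on $[\tau,T)$.
For $0<\rho\le r_0$ let $\psi=T-t+\varepsilon(\rho^2-|x|^2)^2$. In
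$B_\rho\times[\tau,T)$, both $\Delta\psi$ and $|\nabla\psi|^2/\psi$ are
$O(\varepsilon)$. So for small $\varepsilon>0$,
\[
(\partial_t-\Delta)\psi^{-\beta}
=\beta\psi^{-\beta-1}\Bigl(1+\Delta\psi-(\beta+1)\frac{|\nabla\psi|^2}{\psi}\Bigr)
\ge0 .
\]
We have $u\le C_\rho\psi^{-\beta}$ for $|x|=\rho$ and for $t=\tau$, and
$u_t-\Delta u\le\omega_\rho u$ in $B_\rho$. By comparison,
\[
u\le C_\rho\psi^{-\beta}\exp\Bigl(\int_\tau^t\omega_\rho(s)\,ds\Bigr)
\quad\text{in } B_\rho\times[\tau,T).
\]
With $\rho=r_0$ this gives $u\le C(T-t)^{-\beta/2}$ in $B_{r_0/2}$. Hence
$\omega_{r_0/2}(t)\le C(T-t)^{-1/2}$, which is integrable. With $\rho=r_0/2$ we
conclude that $u$ is bounded in $B_{r_0/4}\times[\tau,T)$.
\end{proof}

\begin{remark}
The last proof uses neither radial symmetry nor the assumption $N\ge3$.
\end{remark}

\end{document}
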